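\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

\title{\textbf{A short proof of universality in block dependent linear models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact asymptotics for regularized regression are usually derived for Gaussian covariates. Lahiry and Sur showed that, for the Lasso and ridge, they remain valid for sub-Gaussian covariates that split into small independent blocks. Much of their proof goes into showing that the estimator has no large coordinates. We give a short proof without that step. For the squared loss, the few large blocks of a vector act as additional noise, and a Gaussian design sees noise only through its norm. Hence the minimum of the empirical risk over any bounded set is universal, and the estimator can be located with no a priori bound on it. The same argument covers every positive tuning parameter, every well-conditioned covariance, and blocks of size $o(n)$. The last condition cannot be weakened.
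\end{abstract}

\section{Introduction}

When the number of features $p$ is comparable to the sample size $n$, the error of a regularized estimator does not vanish, and one can ask for its exact limit. For Gaussian covariates the answer is given by a pair of fixed point equations, which can be derived by approximate message passing \cite{BM} or by the convex Gaussian min-max theorem (CGMT) \cite{TOH,MM,CMW}. Covariates in applications are seldom Gaussian or independent. Using the same equations for them requires a universality theorem.

To fix the setting, let $Y=\cX\beta_0+\xi$ with $\cX\in\R^{n\times p}$. In terms of the error $\varphi=\beta-\beta_0$, the penalized empirical risk and its minimizer are
\begin{equation}\label{risk}
R(\varphi,\cX)=\frac1{2n}\|\cX\varphi-\xi\|^2+\lambda f(\beta_0+\varphi),
\qquad \hat\varphi_{\cX}=\hat\beta_{\cX}-\beta_0\in\argmin_{\varphi\in\R^p}R(\varphi,\cX).
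\end{equation}
Lahiry and Sur \cite{LS} considered sub-Gaussian rows that have diagonal covariance and consist of independent blocks of size $d=o((n/\log n)^{1/5})$. Their main result \cite[Theorem 4.2]{LS} states that, for the Lasso and ridge, every Lipschitz function of $\hat\varphi_{\cX}$ behaves as it does under the Gaussian design $\cG$ with the same covariance.

Their proof, like that of Han and Shen \cite{HS} for independent entries and the later one of Tsuda and Imaizumi \cite{TI}, compares the two designs only on vectors with small $\ell_\infty$ norm, where a central limit theorem is available. The estimator must then be shown to be such a vector, separately for each penalty. For the Lasso, \cite{LS} does this with a sparsity estimate, restricted singular values, and a leave-$d$-out analysis based on Fenchel duality. All of this can be dropped, for the following reason.

\medskip
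\textit{For a block dependent design and any set $\mathcal S$ of bounded Euclidean radius, whether or not its elements are delocalized,}
\[
\inf_{\varphi\in\mathcal S}R(\varphi,\cX)\approx\inf_{\varphi\in\mathcal S}R(\varphi,\cG).
\]

A bounded vector is large on only a few blocks. Its restriction to them takes $e^{o(n)}$ values after rounding, so a union bound lets us freeze it. The other columns can be made Gaussian by Lindeberg's method. The frozen part is then an independent shift of the noise, and by rotation invariance only its norm matters. This kind of dissection goes back to Oymak and Tropp \cite{OT}.

The proof is self-contained apart from three standard facts: the operator norm bound for sub-Gaussian matrices, the Gaussian Poincar\'e inequality, and the CGMT. In particular we prove the Gaussian case too. The two penalties are handled together, except in one elementary inequality.

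\subsection{Outline of the results}
Section \ref{sec:ex} recalls block dependent designs and Section \ref{sec:pre} gives the assumptions. The theorems are in Section \ref{sec:main}. Section \ref{sec:ill} illustrates by an example that the condition on the block size is sharp, and Section \ref{sec:lit} discusses earlier work. Section \ref{sec:proofs} proves the theorems and Section \ref{sec:disc} comments on the scope of the method. Four short lemmas are proved in Appendix \ref{app:lemmas}. Appendix \ref{app:zero} is needed only for the model without noise.

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean and operator norms, $v_S$ for the restriction of $v$ to the coordinates in $S$, and $x_+=\max(x,0)$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. ``With high probability'' means with probability tending to one, and $o_p(1)$ denotes a quantity tending to zero in probability. A $\delta$-net is always contained in the set it covers. For $\delta\le1$, every subset of the unit ball of $\R^m$ has one of size at most $(3/\delta)^m$.

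\section{Examples of block dependent designs}\label{sec:ex}

\begin{definition}\label{def:block}
A random vector $z$ is block dependent with parameter $d$ if its coordinates can be partitioned into blocks $S$ of size at most $d$ such that the subvectors $z_S$ are independent.
\end{definition}

The wording of \cite[Definition 2.1]{LS} refers to pairs of coordinates, but the proofs and examples there use independence of the blocks, as above. Pairwise independence alone does not suffice for the theorem; see Section \ref{sec:ill}.

Two examples from \cite{LS} show how blocks arise. In an additive model with independent uniform predictors, expanding each component in $d$ trigonometric functions gives one block of uncorrelated but dependent features per predictor. In functional regression on independent processes, the first $d$ Karhunen--Lo\`eve scores of each process form a block. In both cases the basis is orthonormal, so the total squared $L^2$ error of the fitted functions equals $\|\hat\beta_{\cX}-\beta_0\|^2$.

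\section{Preliminaries}\label{sec:pre}

\subsection{Assumptions}
Throughout, $p/n\to\kappa\in(0,\infty)$. The noise variables $\xi_i$ are independent, centered, uniformly sub-Gaussian and independent of the design, with a fixed variance $\sigma^2>0$. The case $\sigma=0$ is treated in Appendix \ref{app:zero}.

\begin{assumption}\label{as:design}
$\cX=X\Lambda^{1/2}$, where $\Lambda$ is deterministic and $cI\preceq\Lambda\preceq CI$. The rows $X_i$ of $X$ are independent, centered and isotropic, and $E\exp(c\ip{X_i}{v}^2)\le2$ for all unit vectors $v$. They are block dependent, for a common partition, with $d=o(n)$.
\end{assumption}

\begin{assumption}\label{as:signal}
The signal is deterministic and $\beta_0^T\Lambda\beta_0\le C$.
\end{assumption}

The Gaussian design is $\cG=G\Lambda^{1/2}$, where $G$ has i.i.d.\ $N(0,1)$ entries. It also satisfies Assumption \ref{as:design}.

\subsection{Choice of penalty function}
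We fix any $\lambda>0$, and take $f(\beta)=\|\beta\|_1/\sqrt n$ (Lasso) or $f(\beta)=\|\beta\|^2/2$ (ridge). If the minimizer in \eqref{risk} is not unique, any measurable choice may be made. In the variable $\theta=\Lambda^{1/2}\varphi$ the penalty becomes
\[
F(\theta)=\lambda f(\beta_0+\Lambda^{-1/2}\theta).
\]
It is convex and nonnegative, and it vanishes at $\theta_0=-\Lambda^{1/2}\beta_0$, where $\|\theta_0\|\le C$. Either $F$ or $\sqrt F$ is $C$-Lipschitz.

\subsection{Fixed point equations for the estimation risk}
Let $g\sim N(0,I_p/n)$. Consider the following system for $b_*,\gamma_*>0$:
\begin{gather}
\theta_*=\argmin_{\theta\in\R^p}\Big\{\frac{b_*}{2\gamma_*}\|\theta-\gamma_*g\|^2+F(\theta)\Big\},\label{prox}\\
\gamma_*^2=\sigma^2+E\|\theta_*\|^2,\qquad b_*=\gamma_*-E\ip{g}{\theta_*}.\label{fp}
\end{gather}
Proximal maps are $1$-Lipschitz, so $\theta_*$ is a $\gamma_*$-Lipschitz function of $g$.

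\begin{lemma}\label{lem:fp}
The system \eqref{prox}--\eqref{fp} has a unique solution, and $c\le b_*,\gamma_*\le C$.
\end{lemma}

Put $\varphi_*=\Lambda^{-1/2}\theta_*$ and $\ell_*=b_*^2/2+EF(\theta_*)$. If $\Lambda=\mathrm{diag}(\omega_j^{-2})$, then
\[
\varphi_{*,j}=\eta_j(\beta_{0,j}+\gamma_*\omega_jg_j)-\beta_{0,j}.
\]
Here $\eta_j$ is soft thresholding at $\gamma_*\lambda\omega_j^2/(\sqrt n\,b_*)$ for the Lasso, and division by $1+\gamma_*\lambda\omega_j^2/b_*$ for ridge. Gaussian integration by parts turns the second equation of \eqref{fp} into $b_*=\gamma_*(1-n^{-1}\sum_jE\eta_j')$. This is the system of \cite[Section 3.3]{LS}, which is written there with $\sigma=1$ and with $\beta_*$ for $b_*$.

\section{Main result}\label{sec:main}

We begin with the optimum over a bounded set.

\begin{theorem}\label{thm:optimum}
Under Assumptions \ref{as:design} and \ref{as:signal}, for either penalty and every fixed $r>0$,
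\[
\sup_{\mathcal S}\,E\Big|\inf_{\varphi\in\mathcal S}R(\varphi,\cX)-\inf_{\varphi\in\mathcal S}R(\varphi,\cG)\Big|\longrightarrow0,
\]
where the supremum runs over all nonempty $\mathcal S\subset\{\varphi:\|\varphi\|\le r\}$.
\end{theorem}

This contains \cite[Theorem 4.1]{LS}, which compares smooth Lipschitz functions of the two minima and also requires $\|\varphi\|_\infty\le C\sqrt{d\log n/n}$ on $\mathcal S$. The main result concerns the optimizer.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:design} and \ref{as:signal} hold. For either penalty and every $\epsilon>0$, uniformly over $1$-Lipschitz functions $\varrho:\R^p\to\R$,
\begin{equation}\label{limit}
P\big(|\varrho(\hat\varphi_{\cX})-E\varrho(\varphi_*)|\ge\epsilon\big)\longrightarrow0,
\end{equation}
and consequently
\begin{equation}\label{univ}
P\big(|\varrho(\hat\varphi_{\cX})-\varrho(\hat\varphi_{\cG})|\ge\epsilon\big)\longrightarrow0.
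\end{equation}
\end{theorem}

\begin{corollary}\label{cor:risk}
Under the same assumptions,
\[
\min_{\varphi}R(\varphi,\cX)=\ell_*+o_p(1),\qquad
\|\hat\beta_{\cX}-\beta_0\|^2=E\|\varphi_*\|^2+o_p(1).
\]
\end{corollary}

Statement \eqref{univ} is \cite[Theorem 4.2]{LS}, and Corollary \ref{cor:risk} gives the exact risk in the two models of Section \ref{sec:ex}. The hypotheses of \cite{LS} imply ours. We do not need their entrywise bound on $\beta_0$, their limiting empirical distribution, or their lower threshold on the Lasso parameter. Since $\Lambda$ need not be diagonal, we also obtain, for well-conditioned covariances, the extension conjectured in \cite[Section 8]{LS}.

\section{Illustration}\label{sec:ill}

A single block of size proportional to $n$ can break \eqref{univ}. Fix $\zeta\in(0,\kappa/2)$, and take $m=\lfloor\zeta n\rfloor$, $\Lambda=I$ and $\sigma=1$. Let
\[
X_i=(y_i,\,s_iy_i,\,y_i'),\qquad \beta_0=(\mathbf 1_{2m},0)/\sqrt{2m},
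\]
where $y_i\in\{\pm1\}^m$, $s_i\in\{\pm1\}$ and $y_i'\in\{\pm1\}^{p-2m}$ consist of independent uniform signs. All our assumptions hold, except that $d=2m$. The coordinates of $X_i$ are even pairwise independent.

Let $\Pi$ be the orthogonal projection onto $\{(u,-u,0):u\in\R^m\}$, so that $\Pi\beta_0=0$. If $s_i=1$ then $\Pi X_i=0$, and if $s_i=-1$ then $\ip{X_i}{\beta_0}=0$. Hence $\Pi X^TY=\Pi X^T\xi$ and $E\|\Pi X^TY/n\|^2=m/n$. By Markov's inequality, $\|\Pi X^TY/n\|^2\le3\zeta/2$ with probability at least $1/3$. In the Gaussian model $G\Pi$ is independent of $Y$, so $\|\Pi G^TY/n\|^2\to2\zeta$ in probability.

For either design, the ridge normal equations give $\|\lambda\hat\beta-X^TY/n\|\le C/\lambda$ with high probability, where $C$ does not depend on $\lambda$. So \eqref{univ} fails for $\varrho(\varphi)=\|\Pi\varphi\|$ when $\lambda$ is a large constant.

\section{Related Literature}\label{sec:lit}

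Korada and Montanari \cite{KM} applied Lindeberg's method to a smoothed minimum to prove universality of a box-constrained Lasso cost. Han and Shen \cite{HS} passed from optimal values to estimators by transferring a gap between two minima from the Gaussian model. We keep that last step, as does \cite{LS}. Tsuda and Imaizumi \cite{TI} gave a blockwise Lindeberg argument that allows other losses, correlated coordinates, and $d=o(n^{1/4})$ up to logarithms. Their theorem on estimators still takes an $\ell_\infty$ bound as an input, to be verified case by case.

Two recent papers avoid delocalization in other settings. Koehler and Sohn \cite{KS} use a self-concordant barrier to prove universality of the optimal squared error in ellipsoid fitting. That is the value of a convex program, whereas we must also minimize over nonconvex sets. Zhang, Louart, Tiomoko and Liao \cite{ZLTL} treat nonsmooth penalties by a Hamilton--Jacobi argument. They assume a Poincar\'e inequality for the data and a loss with bounded slope, so their result does not cover \eqref{risk}.

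The closest antecedent of our method is the work of Oymak and Tropp \cite{OT} on restricted singular values of matrices with independent entries. They dissect the index set according to the large coordinates, make the other columns Gaussian, and compare the hybrid problem with an excess width. Our variation is to freeze the values of the large coordinates as well as their positions. One rotation then disposes of the non-Gaussian columns, for any set and any penalty. A comparison on delocalized vectors that is uniform over offsets of the rows also appears in the work of Misiakiewicz and Wen \cite{MW} on ellipsoid fitting.

The other devices we use are known as well. Polynomial approximation of a cavity average is used by Montanari and Saeed \cite{MS}; we apply it directly to the logarithm. The tail bound is a martingale form of an argument of Maurer \cite{Ma}. In the Gaussian problem, local strong convexity of Gordon's objective is due to Miolane and Montanari \cite{MM}, and solving the fixed point equations by minimizing over $L^2$ is taken from Celentano, Montanari and Wei \cite{CMW}. We prove the versions that we need.

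\section{Proofs}\label{sec:proofs}

We first prove universality of restricted minima, with an arbitrary function in place of the penalty. We then show that a small optimal value in Gordon's auxiliary problem forces closeness to $\theta_*$, and carry the resulting gap over to $\cX$. The following published results are used.

\begin{enumerate}
\item[(A)] \emph{Operator norm} \cite[Theorem 5.39]{V}. If $Z\in\R^{n\times q}$ has independent, isotropic, uniformly sub-Gaussian rows, then $P(\|Z\|>\sqrt n+C\sqrt q+x)\le2e^{-cx^2}$ for $x\ge0$. In particular $E\|Z\|^2\le C(n+q)$.

\item[(B)] \emph{Gaussian Poincar\'e inequality} \cite[Theorem 3.20]{BLM}. If $\chi$ is $C$-Lipschitz and $g\sim N(0,I_p/n)$, then $\mathrm{Var}\,\chi(g)\le C^2/n$. Hence $\chi(g)=E\chi(g)+o_p(1)$. If $E\chi(g)^2$ is bounded, then also $\chi(g)^2=E\chi(g)^2+o_p(1)$.

\item[(C)] \emph{CGMT} \cite[Theorem 3]{TOH}. Let $\Gamma\in\R^{n\times q}$, $h\in\R^n$ and $w\in\R^q$ have independent $N(0,1)$ entries. For compact $V\subset\R^q$, $\mathcal Y\subset\R^n$ and continuous $\psi$, put
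\[
\mathsf P=\min_{v\in V}\max_{y\in\mathcal Y}\{y^T\Gamma v+\psi(v,y)\},\qquad
\mathsf A=\min_{v\in V}\max_{y\in\mathcal Y}\{\|v\|\ip hy+\|y\|\ip wv+\psi(v,y)\}.
\]
Then $P(\mathsf P<x)\le2P(\mathsf A\le x)$ for all $x$. If both sets are convex and $\psi$ is convex in $v$ and concave in $y$, then also $P(\mathsf P>x)\le2P(\mathsf A\ge x)$.
\end{enumerate}

\subsection{Universality of the optimum}

In this subsection $Z$ is an $n\times q$ matrix, $q\le Cn$, whose rows satisfy the conditions placed on the rows of $X$ in Assumption \ref{as:design}. The matrix $\Gamma$ has the same size and i.i.d.\ $N(0,1)$ entries. For nonempty $V\subset\R^q$ and any function $Q:V\to[0,\infty)$, both deterministic, let
\[
M(Z)=\inf_{v\in V}\Big\{\frac1{2n}\|Zv\|^2+Q(v)\Big\}.
\]

\begin{proposition}\label{prop:min}
$E|M(Z)-M(\Gamma)|\to0$, uniformly over $Q$ and over subsets $V$ of a centered ball of fixed radius.
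\end{proposition}

We need two lemmas. For a union of blocks $J$ and an integer $k$, the \emph{light} vectors are
\[
\mathcal U_{J,k}=\{u\in\R^q:\ \|u\|\le1,\ u_J=0,\ \|u_S\|^2\le1/k\text{ for every block }S\}.
\]

\begin{lemma}[Exchanging one row]\label{lem:row}
Let $z$ be a row of $Z$, and obtain $z'$ by replacing its coordinates outside $J$ with fresh standard Gaussians. Let $a$ be supported on $J$ with $\|a\|\le1$, let $\nu$ be a probability measure on $\mathcal U_{J,k}$, and for $t>0$ put
\[
W(z)=\int e^{-t\ip{z}{a+u}^2/2}\,\nu(du).
\]
Then $|E\log W(z)-E\log W(z')|\le\varepsilon_t(k)$. The function $\varepsilon_t$ depends only on $t$ and the sub-Gaussian constant, and $\varepsilon_t(k)\to0$ as $k\to\infty$.
\end{lemma}

\begin{lemma}[Lower tail]\label{lem:tail}
If $V$ is a finite subset of $\{\|v\|\le2\}$, then $P(M(Z)\le EM(Z)-x)\le e^{-cnx^2}$ for all $x>0$. Here $c$ depends only on the sub-Gaussian constant.
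\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:min}]
By scaling, assume that $V$ lies in the unit ball. Fix $\delta\in(0,1)$. Since $d=o(n)$, we can choose integers $k\to\infty$ with $k(d+\log n)=o(n)$. No bound below depends on $V$ or $Q$.

\step{Step 1: Discretization}
Given $v\in V$, let $J$ be the union of its \emph{heavy} blocks, those with $\|v_S\|^2>1/k$. There are fewer than $k$ of them, so $|J|\le kd$ and $J$ takes at most $(q+1)^k$ values. For each $J$, fix a $\delta$-net of the unit ball of $\R^J$ and a $\delta$-net of $\mathcal U_{J,k}$. Assign to $v$ a triple $(J,a,u)$, with $a$ and $u$ in these nets and $\|v-a-u\|\le2\delta$.

Call each pair $\alpha=(J,a)$ that occurs a \emph{cell}. The number of cells is
\[
N\le(q+1)^k(3/\delta)^{kd}=e^{o(n)}.
\]
Let $U_\alpha$ be the set of $u$ that occur with $\alpha$, so that $|U_\alpha|\le(3/\delta)^q$. Let $Q_\alpha(u)$ be the infimum of $Q$ over the vectors assigned to $(J,a,u)$, and put
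\[
M_\alpha(Z)=\min_{u\in U_\alpha}\Big\{\frac1{2n}\|Z(a+u)\|^2+Q_\alpha(u)\Big\}.
\]
Since $\big|\|Zv\|^2-\|Z(a+u)\|^2\big|\le6\delta\|Z\|^2$, fact (A) gives
\begin{equation}\label{net}
E\big|M(Z)-\min_\alpha M_\alpha(Z)\big|\le C\delta.
\end{equation}

\step{Step 2: Exchange of the light blocks}
Fix a cell. Let $\Gamma'$ be a copy of $\Gamma$ independent of $Z$, and let $Z'$ take the columns in $J$ from $Z$ and the others from $\Gamma'$. For $t>0$, the smoothed minimum
\[
\Phi(Z)=-\frac1{tn}\log\sum_{u\in U_\alpha}\exp\Big(-\frac t2\|Z(a+u)\|^2-tnQ_\alpha(u)\Big)
\]
satisfies $0\le M_\alpha-\Phi\le q\log(3/\delta)/(tn)$. As a function of one row $z$, it equals a constant minus $(tn)^{-1}\log W(z)$, where the constant and the measure $\nu$ depend only on the other rows. Change $Z$ into $Z'$ one row at a time, applying Lemma \ref{lem:row} conditionally on the other rows. This gives
\[
|EM_\alpha(Z)-EM_\alpha(Z')|\le\frac{\varepsilon_t(k)+C\log(3/\delta)}{t}.
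\]
Letting $n\to\infty$ and then $t\to\infty$ shows that the left side tends to zero, uniformly in $\alpha$.

\step{Step 3: Rotation of the heavy blocks}
We have $Z'(a+u)=Za+\Gamma'u$, and $Za$ is independent of $\Gamma'$. Condition on $Za$ and rotate it onto the first coordinate axis. This leaves the law of $\Gamma'$ unchanged, so
\[
EM_\alpha(Z')=E\mu_\alpha(\|Za\|),\qquad\text{where}\quad
\mu_\alpha(s)=E\min_{u\in U_\alpha}\Big\{\frac1{2n}\|se_1+\Gamma'u\|^2+Q_\alpha(u)\Big\}.
\]
The first row of $\Gamma'$ has expected norm at most $\sqrt q$. Expanding the square therefore gives
\[
|\mu_\alpha(s)-\mu_\alpha(s')|\le\frac{|s^2-s'^2|}{2n}+\frac{\sqrt q\,|s-s'|}{n}.
\]
Take $s=\|Za\|$ and $s'=\sqrt n\|a\|$. Then $s^2-s'^2$ is a sum of $n$ independent centered variables of bounded variance, so $E|s-s'|^2\le E|s^2-s'^2|\le C\sqrt n$. Together with Step 2, this yields
\begin{equation}\label{means}
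\max_\alpha\big|EM_\alpha(Z)-\mu_\alpha(\sqrt n\|a\|)\big|\longrightarrow0.
\end{equation}

\step{Step 4: Union bound over the cells}
Let $\bar M=\min_\alpha M_\alpha(Z)$ and $\bar\mu=\min_\alpha EM_\alpha(Z)$. Lemma \ref{lem:tail} gives $P(\bar M\le\bar\mu-x)\le Ne^{-cnx^2}$. As $E\bar M\le\bar\mu$,
\[
E|\bar M-\bar\mu|\le2E(\bar\mu-\bar M)_+\le C\sqrt{(1+\log N)/n}\longrightarrow0.
\]
With \eqref{net} and \eqref{means}, we obtain
\[
E\big|M(Z)-\min_\alpha\mu_\alpha(\sqrt n\|a\|)\big|\le C\delta+o(1).
\]
The centering depends on the law of $Z$ only through the partition. The matrix $\Gamma$ satisfies the hypotheses with the same partition, so the same bound holds for $M(\Gamma)$. Since $\delta$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimum}]
Treat the noise as one more block: put $Z=[X,\,-\xi/\sigma]$, with $q=p+1$. For $\theta=\Lambda^{1/2}\varphi$ and $v_\theta=(\theta,\sigma)$,
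\[
R(\varphi,\cX)=H(\theta,Z):=\frac1{2n}\|Zv_\theta\|^2+F(\theta).
\]
By Proposition \ref{prop:min}, uniformly over nonempty subsets $\mathcal S$ of a centered ball of fixed radius,
\begin{equation}\label{transfer}
E\Big|\inf_{\theta\in\mathcal S}H(\theta,Z)-\inf_{\theta\in\mathcal S}H(\theta,\Gamma)\Big|\longrightarrow0.
\end{equation}
The same holds with $G$ in place of $X$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Universality of the optimizer}

Gordon's objective for $H(\cdot,\Gamma)$ is
\[
L(\theta)=\frac12\big(\tau(\theta)-\ip g\theta\big)_+^2+F(\theta),\qquad \tau(\theta)=\sqrt{\sigma^2+\|\theta\|^2}.
\]
Let $B=\{\|\theta\|\le r\}$, where $r=2+\sup_n(E\|\theta_*\|^2)^{1/2}$ is finite by Lemma \ref{lem:fp}. By (B), $\|\theta_*\|\le r-1$ with high probability.

\begin{lemma}[Quadratic growth]\label{lem:growth}
We have $L(\theta_*)=\ell_*+o_p(1)$ and, uniformly over $\theta\in B$,
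\[
L(\theta)\ge\ell_*+c\|\theta-\theta_*\|^2-o_p(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\tilde\varrho(\theta)=\varrho(\Lambda^{-1/2}\theta)$ is $C$-Lipschitz. Define the deterministic compact set
\[
D=\big\{\theta\in B:\ \|\theta\|=r\ \text{ or }\ |\tilde\varrho(\theta)-E\tilde\varrho(\theta_*)|\ge\epsilon\big\}.
\]
By (B), with high probability $\|\theta_*\|\le r-1$ and $|\tilde\varrho(\theta_*)-E\tilde\varrho(\theta_*)|\le\epsilon/2$. Then $\theta_*$ is at distance at least $\min(1,c\epsilon)$ from $D$. By Lemma \ref{lem:growth}, there is $c_\epsilon>0$ such that $\Psi=L$ satisfies
\begin{equation}\label{gap}
\min_B\Psi=\ell_*+o_p(1),\qquad \min_D\Psi\ge\ell_*+c_\epsilon-o_p(1).
\end{equation}

Next we pass to $H(\cdot,\Gamma)$. With high probability $\|\Gamma v_\theta\|\le n$ for all $\theta\in B$, and then
\[
H(\theta,\Gamma)=\max_{\|y\|\le1}\Big\{y^T\Gamma v_\theta-\frac n2\|y\|^2+F(\theta)\Big\}.
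\]
In the auxiliary problem of (C), write $w=(-\sqrt n\,g,\,w_0)$, and maximize first over the direction of $y$ and then over its length. With high probability the constraint $\|y\|\le1$ is inactive for all $\theta\in B$, and the maximum is
\[
\frac12\Big(\tau(\theta)\frac{\|h\|}{\sqrt n}-\ip g\theta+\frac{\sigma w_0}{\sqrt n}\Big)_+^2+F(\theta)=L(\theta)+o_p(1),
\]
uniformly on $B$. Apply both inequalities of (C) to $\{v_\theta:\theta\in B\}$, and the first one to $\{v_\theta:\theta\in D\}$. This proves \eqref{gap} for $\Psi=H(\cdot,\Gamma)$. By \eqref{transfer}, it holds for $\Psi=H(\cdot,Z)$ as well.

So, with high probability, no minimizer of $H(\cdot,Z)$ over $B$ lies in $D$. These minimizers are then interior to $B$, and hence global by convexity. There is no global minimizer outside $B$, since the segment joining it to an interior one would contain a minimizer on the sphere $\|\theta\|=r$, which is part of $D$. Thus $\Lambda^{1/2}\hat\varphi_{\cX}\in B\setminus D$, which gives \eqref{limit}. None of the error bounds depends on $\varrho$. Applying \eqref{limit} to both designs gives \eqref{univ}.
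\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:risk}]
With high probability the global minimum is the minimum over $B$, so the first claim follows from \eqref{gap}. For the second, take $\varrho=\|\cdot\|$ in \eqref{limit}, and note that $E\|\varphi_*\|^2\le C$ and $\mathrm{Var}\|\varphi_*\|\le C/n$.
\end{proof}

\section{Discussion}\label{sec:disc}

The non-Gaussian design enters only through Proposition \ref{prop:min}, which assumes nothing about the penalty beyond nonnegativity. Treating another convex penalty is therefore a purely Gaussian problem: it suffices to establish the gap \eqref{gap} for $L$.

The method has two limitations. The rotation in Step 3 uses the squared loss, so the robust losses of \cite{HS,TI} are not covered. The proof also gives no explicit rate and does not recover the $\ell_\infty$ bound of \cite[Lemma 7.2]{LS}. That bound is not part of the universality theorem, but it is of separate interest for inference on individual coordinates.

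\appendix
\section{Proof of the Lemmas}\label{app:lemmas}

\subsection{Row exchange and concentration}

\begin{proof}[Proof of Lemma \ref{lem:row}]
For an integer $m\ge1$,
\[
W(z)^m=\int\chi\big(\ip z{u^1},\dots,\ip z{u^m}\big)\,d\nu^{\otimes m},\qquad
\chi(x)=\prod_{l=1}^m e^{-t(\ip za+x_l)^2/2}.
\]
Condition on $z_J$. Then $\chi$ is a fixed function whose derivatives up to order three are bounded by $C_{t,m}$. Its argument is the sum, over blocks $S$ outside $J$, of the independent vectors $(\ip{z_S}{u^l_S})_{l\le m}$. Each has third absolute moment at most $C_m\sum_l\|u_S^l\|^3$. Replacing $z_S$ by $z'_S$ preserves the mean, the covariance and this bound. Replacing the blocks one at a time and applying Taylor's theorem gives
\begin{equation}\label{moments}
|EW(z)^m-EW(z')^m|\le C_{t,m}\sup_{u\in\mathcal U_{J,k}}\sum_S\|u_S\|^3\le C_{t,m}\,k^{-1/2}.
\end{equation}

By Jensen's inequality, $0\le-\log W(z)\le\frac t2\int\ip z{a+u}^2\nu(du)$, so $E\log^2W(z)\le Ct^2$. Given $T>0$, choose a polynomial $\pi_T$ within $1/T$ of the continuous function $x\mapsto\max(\log x,-T)$ on $[0,1]$. Then
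\[
E|\log W(z)-\pi_T(W(z))|\le(1+Ct^2)/T,
\]
and the same holds for $z'$. By \eqref{moments}, we may take $\varepsilon_t(k)=\inf_T\{2(1+Ct^2)/T+C_{t,T}\,k^{-1/2}\}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Let $M^{(i)}$ be the minimum with row $i$ replaced by zero, and let $v^{(i)}$ attain it. Both are functions of the other rows, and
\[
0\le M-M^{(i)}\le\frac1{2n}\ip{Z_i}{v^{(i)}}^2.
\]
Write $E_i$ for expectation given the first $i$ rows, and put $\Delta_i=E_i(M-M^{(i)})$. Then $\Delta_i\ge0$ and $E_{i-1}\Delta_i^2\le C/n^2$. Since $E_iM^{(i)}=E_{i-1}M^{(i)}$, we have $M-EM=\sum_i(\Delta_i-E_{i-1}\Delta_i)$. For $s>0$, the inequality $e^{-x}\le1-x+x^2/2$ on $x\ge0$ gives
\[
E_{i-1}e^{-s\Delta_i}\le\exp\big(-sE_{i-1}\Delta_i+Cs^2/n^2\big).
\]
Iterating, $Ee^{-s(M-EM)}\le e^{Cs^2/n}$. Apply Markov's inequality with $s=nx/(2C)$.
\end{proof}

\subsection{The Gaussian problem}

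\begin{proof}[Proof of Lemma \ref{lem:fp}]
On the Hilbert space of square-integrable $\R^p$-valued functions $\Theta$ of $g$, define
\[
\gamma(\Theta)=\sqrt{\sigma^2+E\|\Theta\|^2},\qquad b(\Theta)=\gamma(\Theta)-E\ip g\Theta,\qquad
\mathcal L(\Theta)=\tfrac12b(\Theta)_+^2+EF(\Theta).
\]
All the bounds come from the inequality
\begin{equation}\label{key}
\gamma(\Theta)\le2b(\Theta)+C\,EF(\Theta).
\end{equation}
To prove it, we show that $E\ip g\Theta\le\gamma(\Theta)/2+C\,EF(\Theta)$. For ridge,
\[
E\ip g\Theta=E\ip g{\Theta-\theta_0}\le C\sqrt{EF(\Theta)}\le\sigma/2+C\,EF(\Theta).
\]
For the Lasso, let $g'$ be $\Lambda^{1/2}g$ with each coordinate clipped to $[-T/\sqrt n,T/\sqrt n]$, and put $g''=g-\Lambda^{-1/2}g'$. The coordinates of $\Lambda^{1/2}g$ are centered Gaussians of variance at most $C/n$. So $Eg'=0$, and $E\|g''\|^2\le1/4$ if $T$ is a large constant. Hence
\[
E\ip g\Theta=E\ip{g'}{\beta_0+\Lambda^{-1/2}\Theta}+E\ip{g''}{\Theta}\le(T/\lambda)EF(\Theta)+\gamma(\Theta)/2.
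\]

The functional $\mathcal L$ is convex and continuous, and by \eqref{key} its sublevel sets are bounded. So it has a minimizer $\Theta_*$. Put $\gamma_*=\gamma(\Theta_*)$ and $b_*=b(\Theta_*)_+$. From $\mathcal L(\Theta_*)\le\mathcal L(\theta_0)\le C$ and \eqref{key} we get $b_*,\gamma_*\le C$. The term $\frac12b_+^2$ is differentiable, so the first-order condition reads
\begin{equation}\label{foc}
EF(\Theta)\ge EF(\Theta_*)+b_*E\ip{g-\Theta_*/\gamma_*}{\Theta-\Theta_*}\qquad\text{for all }\Theta.
\end{equation}
Taking $\Theta=\theta_0$ gives $EF(\Theta_*)\le Cb_*$. Then \eqref{key} yields the lower bounds $\sigma\le\gamma_*\le Cb_*$.

Now \eqref{foc} is also the first-order condition for minimizing the expectation of the objective in \eqref{prox}. Therefore $\Theta_*=\theta_*$ almost surely, and \eqref{fp} holds by the definitions of $\gamma_*$ and $b_*$. Conversely, every solution of the system satisfies \eqref{foc} and so minimizes $\mathcal L$. The minimizer is unique, because $b$ is strictly convex and is positive near $\Theta_*$, which makes $\mathcal L$ strictly convex there.
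\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
The quantities $\|g\|$, $\|\theta_*\|$, $\|g-\theta_*\|$, and one of $F(\theta_*)$ and $\sqrt{F(\theta_*)}$, are $C$-Lipschitz in $g$ and have bounded second moments. By (B), polarization and \eqref{fp},
\[
\tau(\theta_*)=\gamma_*+o_p(1),\qquad \tau(\theta_*)-\ip g{\theta_*}=b_*+o_p(1),\qquad F(\theta_*)=EF(\theta_*)+o_p(1).
\]
Since $x_+^2/2\ge b_*x-b_*^2/2$,
\[
L(\theta)\ge\ell(\theta):=b_*\big(\tau(\theta)-\ip g\theta\big)-b_*^2/2+F(\theta).
\]
At $\theta_*$, both sides equal $\ell_*+o_p(1)$. By \eqref{prox}, $b_*(g-\theta_*/\gamma_*)$ is a subgradient of $F$ at $\theta_*$. So $\ell$ has there the subgradient $b_*\theta_*(1/\tau(\theta_*)-1/\gamma_*)$, whose norm is $o_p(1)$. Finally $\nabla^2\tau\succeq\sigma^2\tau^{-3}I$, so $\ell$ is $c$-strongly convex on $B$. As $\theta_*\in B$ with high probability, the lemma follows.
\end{proof}

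\section{The noiseless case}\label{app:zero}

The statement in \cite{LS} does not expressly exclude $\sigma=0$, so we check that Theorem \ref{thm:optimum} and \eqref{univ} hold then too. Take $Z=X$ and $v_\theta=\theta$. The proof of Theorem \ref{thm:optimum} is unchanged. The proof of Theorem \ref{thm:main} needs only a number $\ell_*$ and a $C$-Lipschitz function $\theta_*$ of $g$, with $E\|\theta_*\|^2\le C$, for which Lemma \ref{lem:growth} holds. Passing to subsequences, we may assume that $F(0)\to0$ or $F(0)\ge c$. Write $A(\theta)=\|\theta\|-\ip g\theta$.

\step{Case 1: $F(0)\to0$}
Take $\theta_*=0$ and $\ell_*=0$. For ridge, $\|\theta_0\|\to0$ and $L(\theta)\ge c\|\theta-\theta_0\|^2$, which suffices. For the Lasso, the clipping used for \eqref{key} gives $\ip g\theta\le C(F(\theta)+F(0))+\|g''\|\|\theta\|$. By (B), $\|g''\|\le3/4$ with high probability. Since $F\le C$ on $B$, it follows there that
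\[
\|\theta\|/4\le A(\theta)+CF(\theta)+o(1)\le C\sqrt{L(\theta)}+o(1).
\]

\step{Case 2: $F(0)\ge c$}
For every $\epsilon>0$, the proof of \eqref{key} gives $\gamma\le2b+C_\epsilon EF+\epsilon$. As before, $\Theta_*$ exists, $b_*,\gamma_*\le C$ and $EF(\Theta_*)\le Cb_*$. (If $\Theta_*=0$, the last term of \eqref{foc} is read as zero.) Since $F$ has a subgradient of norm at most $C$ at the origin,
\[
c\le F(0)\le EF(\Theta_*)+C\gamma_*\le C_\epsilon b_*+C\epsilon.
\]
A small $\epsilon$ gives $b_*\ge c$, and then $\gamma_*\ge b_*/C\ge c$. So $\theta_*=\Theta_*$ again solves \eqref{prox}--\eqref{fp}.

The proof of Lemma \ref{lem:growth} applies up to its use of strong convexity. Put $e=\theta_*/\|\theta_*\|$. The sharper bound $x_+^2/2\ge b_*x-b_*^2/2+(x_+-b_*)^2/2$, with the same subgradient of $F$, gives on $B$
\[
L(\theta)-\ell_*\ge\tfrac12\big(A(\theta)_+-b_*\big)^2+b_*\big(\|\theta\|-\ip e\theta\big)-o_p(1).
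\]
Put $\bar\theta=\|\theta\|e$, so that $\|\theta-\bar\theta\|^2\le2r(\|\theta\|-\ip e\theta)$. With high probability $A$ is $C$-Lipschitz, and by homogeneity $A(\bar\theta)=b_*\|\theta\|/\gamma_*+o_p(1)$. Hence
\[
\|\bar\theta-\theta_*\|=\big|\|\theta\|-\gamma_*\big|+o_p(1)\le C|A(\theta)_+-b_*|+C\|\theta-\bar\theta\|+o_p(1).
\]
These bounds give $\|\theta-\theta_*\|^2\le C(L(\theta)-\ell_*)+o_p(1)$ uniformly on $B$, as required.

\end{document}
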